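\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wn}[1]{\left\|#1\right\|_\alpha}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title[Recovery of the driving L\'evy process of MCARMA processes]{Exact and rate-optimal recovery of the driving L\'evy process of CARMA processes with more sources than outputs}
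\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when, and how accurately, the $m$-dimensional L\'evy process driving a $d$-dimensional continuous-time autoregressive moving average process can be reconstructed from the output. The known reconstructions are linear and require $m\le d$. We give a necessary and sufficient condition for exact recovery from the past of a continuous record, valid in all dimensions and for all characteristic triplets. It shows that pure-jump noise of any dimension can be recovered from a scalar output. For samples with mesh $h$, possibly with measurement errors, we construct a nonlinear multiscale estimator, and we prove a matching minimax lower bound which covers every minimal model with scalar output, order at least two and jump activity $\alpha\in[1,2)$. For a sum of $m\ge2$ Ornstein--Uhlenbeck processes and any $\alpha\in(0,2)$, the minimax rate for the hidden summands is $h^{\rho^{m-1}/\alpha}$, where $\rho=(2-\alpha)/(2+\alpha)$. As a consequence, moment estimators based on the reconstructed increments can attain the limit law of those based on the true increments, with no restriction on the dimensions and no minimum-phase condition.
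\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Continuous-time autoregressive moving average (CARMA) processes are the stationary outputs of finite-dimensional linear systems fed with L\'evy noise. One may think of a $d$-dimensional process $Y$ solving a formal equation $P(\DD)Y=Q(\DD)\DD L$, where $P,Q$ are matrix polynomials and $L$ is an $m$-dimensional L\'evy process, or equivalently of the state space model
\begin{equation}\label{eq-model}
\dd X(t)=AX(t)\dd t+B\,\dd L(t),\qquad Y(t)=CX(t).
\end{equation}
The Gaussian case goes back to Doob \cite{Doob}, L\'evy noise was introduced by Brockwell \cite{Br}, and the multivariate (MCARMA) theory was developed in \cite{MS,SS}.

A natural way to choose a model for $L$ is to reconstruct its increments from $Y$ and to treat them as data. Following \cite{BDY}, Brockwell and Schlemm \cite{BS} carried this out for MCARMA processes with $m\le d$ whose moving average polynomial satisfies a rank condition and a minimum-phase condition. They proved that generalized method of moments (GMM) estimators computed from $N$ reconstructed increments behave like those computed from the true ones if the mesh $h$ satisfies $Nh\to0$. Further inversion results were obtained in \cite{FF,BNPR} and, for general moving averages, in \cite{Sauri}.

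All these reconstructions are linear in $Y$, and linear methods cannot cope with more noise sources than outputs (Remark \ref{rem-linear}). This excludes some of the most widely used models of the class, namely the sums of Ornstein--Uhlenbeck processes employed for volatility \cite{BNS} and electricity prices \cite{BKM}. There the summands are treated as latent variables and are inferred, for instance, by Markov chain Monte Carlo \cite{GMP}.

In this paper we show that the restriction to $m\le d$ and to minimum phase is caused only by the Gaussian part of $L$. Theorem \ref{thm-exact} characterizes, for arbitrary coefficients and an arbitrary triplet, when the past of $Y$ determines the past of $L$. The Gaussian subsystem has to be minimum phase, and the L\'evy measure has to live on a set whose points remain distinct, and distinct from zero, modulo an explicit subspace.

Our main result concerns the accuracy that can be achieved from discrete observations. Let $L$ be a symmetric pure-jump process of activity at most $\alpha$, and put $\theta=1/\alpha-1/2$. The noise reaches the output after certain numbers $r_1<\dots<r_s$ of integrations. Each of these levels turns out to have its own effective mesh, and for exact samples
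\begin{equation*}
\delta_1=h,\qquad \delta_{i+1}=\delta_i^{\,\theta/(\theta+r_{i+1}-r_i)} .
\end{equation*}
The state and the driving process can be recovered with an error of order $\delta_s^{1/\alpha}$ if the noise enters the deepest level of the state, and of order $\delta_s^{\theta}$ otherwise (Theorem \ref{thm-upper}). The estimator does not use the law of $L$. No estimator does better, even if the law is known (Theorem \ref{thm-lower}). For $1\le\alpha<2$ the two bounds match, without logarithmic factors, for all \emph{regular} models. These include every model with scalar output and every model with invertible $B$. Corollary \ref{cor-minimax} gives the precise range for $\alpha<1$. For example, if $\alpha=1$, then two, three and four Ornstein--Uhlenbeck factors can be separated at the optimal rates $h^{1/3}$, $h^{1/9}$ and $h^{1/27}$.

For Gaussian noise, Theorem \ref{thm-exact} reduces to the perfect filtering theorem of Kwakernaak and Sivan \cite{KS}. Van Handel \cite{vH} gave an abstract criterion for perfect filtering of Markov processes and made it explicit for finite chains. Our condition on the L\'evy measure is an analogue of his colouring condition. We also borrow several classical devices. Differentiating noise-free outputs goes back to \cite{BJ}, and the subspaces we use are standard in geometric control \cite{TSH}. That the drift of a stable process can be estimated at rate $h^\theta$ is well known, see \cite{AJ}, and Masuda \cite{Masuda} exploited this by robust regression for a directly observed Ornstein--Uhlenbeck process. Our lower bound uses the duality between filtering and control \cite{KB} and the conditionally Gaussian structure of stable state space models, which is used for computation in \cite{GRK}. To our knowledge, the characterization for general triplets, the sequence of effective meshes and its optimality are new.

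As in \cite{BS}, the coefficient matrices are taken to be known and the mesh tends to zero. We do not treat estimation at a fixed mesh. For models that are not regular, and in part of the range $\alpha<1$, we obtain polynomial rates but do not determine the optimal exponent.

\subsection{Outline of the paper}
Section \ref{sec-prelim} introduces the model, some tail estimates and a staircase form of the state equation. Section \ref{sec-cont} deals with a continuous record. The estimator for discrete observations is built in Section \ref{sec-upper}, and its optimality is proved in Section \ref{sec-lower}. Section \ref{sec-gmm} applies the results to parametric estimation, including drivers that are not symmetric. Auxiliary proofs are collected in Appendix \ref{app}.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and the induced operator norm, $\ran$ for the range of a matrix and $\DD=\dd/\dd t$. In Sections \ref{sec-upper} to \ref{sec-gmm}, $a\lesssim b$ means that $a\le cb$ for all sufficiently small $h$, where $c$ depends only on $A,B,C$ and on the constants $\alpha,K$ in \eqref{eq-tail}. We write $a\asymp b$ if $a\lesssim b\lesssim a$. All $\sigma$-algebras are completed. For a random vector $\xi$ and $0<\alpha<2$ we set
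\[
\wn{\xi}=\sup_{y>0}\,y\,\Pb(|\xi|>y)^{1/\alpha}.
\]
This quantity is homogeneous, satisfies the triangle inequality up to a constant factor, and is at most $(\E|\xi|^2)^{1/2}$.

\section{L\'evy processes and state space models}\label{sec-prelim}
\subsection{Definition and tail estimates}
Let $L$ be a two-sided c\`adl\`ag L\'evy process in $\R^m$ with $L(0)=0$ and L\'evy measure $\nu$. By the L\'evy--It\^o decomposition \cite[Theorem 19.2]{Sato}, $L=GW+J$. Here $W$ is a standard Brownian motion, $G$ is an injective matrix, and $J$ is an independent L\'evy process whose increments over an interval are measurable functions of its jumps in that interval. We call $L$ \emph{pure-jump} if the term $GW$ is absent. A drift is allowed.

\begin{assumption}\label{as-stable}
The eigenvalues of the $n\times n$ matrix $A$ have negative real parts, and $\E\log^+|L(1)|<\infty$.
\end{assumption}
This is assumed throughout. The stationary solution of \eqref{eq-model} is $X(t)=\int_{-\infty}^t\ee^{A(t-u)}B\,\dd L(u)$. The integral can be defined pathwise, by integrating by parts on bounded intervals and passing to the limit. The kernel and the transfer function of $Y$ are
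\[
g(t)=C\ee^{At}B\,\ind_{\{t\ge0\}},\qquad H(z)=C(z\,\Id-A)^{-1}B .
\]

For $0<\alpha<2$ and $K>0$, let $\mathscr L_\alpha(K)$ be the class of symmetric pure-jump L\'evy processes with
\begin{equation}\label{eq-tail}
\nu(\{x:|x|>y\})\le Ky^{-\alpha},\qquad y>0 .
\end{equation}
Condition \eqref{eq-tail} holds with some $K$ for $\alpha$-stable and tempered stable processes, and whenever $\int|x|^\alpha\nu(\dd x)<\infty$.

\begin{lemma}\label{lem-tail}
The following bounds hold with constants depending only on $\alpha$ and $K$.
\begin{enumerate}[i)]
\item If $\xi_1,\dots,\xi_M$ are independent and symmetric with $\wn{\xi_k}\le a$, then $\wn{\max_{k\le M}|\xi_1+\dots+\xi_k|}\lesssim aM^{1/\alpha}$.
\item If $L\in\mathscr L_\alpha(K)$ and $f$ is a bounded measurable matrix function, then $\|\int_0^\delta f\dd L\|_\alpha\lesssim\delta^{1/\alpha}\sup|f|$.
\end{enumerate}
If $\alpha<1$, then i) holds without symmetry, and ii) holds for every $L$ which satisfies \eqref{eq-tail} and equals the sum of its jumps.
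\end{lemma}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

\subsection{Staircase parametrization}
From Section \ref{sec-upper} on we also make the following assumption.
\begin{assumption}\label{as-obs}
The pair $(A,C)$ is observable, that is $\bigcap_{j\ge0}\ker CA^j=\{0\}$, and $B$ is injective.
\end{assumption}
Observability can always be arranged by factoring out the unobservable states. Injectivity of $B$ then only says that no $x\neq0$ satisfies $H(\cdot)x\equiv0$.

Put $V_0=\R^n$ and $V_\ell=\bigcap_{j<\ell}\ker CA^j$, and let $p$ be the smallest $\ell$ with $V_\ell=\{0\}$. For a scalar output, $p=n$ is the autoregressive order. For each \emph{level} $\ell=0,\dots,p-1$ define
\[
d_\ell=\dim V_\ell-\dim V_{\ell+1},\qquad m_\ell=\dim(\ran B\cap V_\ell)-\dim(\ran B\cap V_{\ell+1}).
\]
A level is \emph{active} if $m_\ell>0$. We denote the active levels by $r_1<\dots<r_s$.

\begin{lemma}\label{lem-stair}
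After a linear change of the state coordinates, $\R^n$ splits into coordinate blocks $E_0,\dots,E_{p-1}$ of dimensions $d_0,\dots,d_{p-1}$ with the following properties.
\begin{enumerate}[i)]
\item $Cx=C_0x_0$ with $C_0$ injective. The blocks $A_{\ell k}$ vanish for $k>\ell+1$, and every $A_{\ell,\ell+1}$ is injective.
\item The block row $B_\ell$ vanishes if $\ell$ is not active. If $m_\ell=d_\ell$, then $|\varphi_\ell|\lesssim|B^T\varphi|$ for all $\varphi\in\R^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a complement $E_\ell'$ of $\ran B\cap V_{\ell+1}$ in $\ran B\cap V_\ell$, and extend it to a complement $E_\ell$ of $V_{\ell+1}$ in $V_\ell$. Then $\ran B=\bigoplus E'_\ell$, which gives ii). Part i) follows from $V_1=\ker C$, from $AV_{\ell+1}\subset V_\ell$, and from the fact that $x\in V_{\ell+1}$ and $Ax\in V_{\ell+1}$ together imply $x\in V_{\ell+2}$.
\end{proof}

We use these coordinates from Section \ref{sec-upper} on. Let $\mathcal N$ be the matrix obtained from $A$ by keeping only the blocks $A_{\ell,\ell+1}$. Lemma \ref{lem-stair} implies that, for $0\le t\le1$,
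\begin{equation}\label{eq-orders}
|(\ee^{At})_{\ell k}|\lesssim t^{k-\ell}\quad(k>\ell),\qquad |g(t)|\lesssim t^{r_1}.
\end{equation}

\section{Exact recovery from continuous-time observations}\label{sec-cont}
In this section the triplet of $L$ is arbitrary and known, and only Assumption \ref{as-stable} is made. Let $\mathscr Y_t=\sigma(Y(u):u\le t)$. We call $L$ \emph{causally recoverable} if $L(t)-L(u)$ is $\mathscr Y_t$-measurable for all $u<t$, and \emph{recoverable} if these increments are $\mathscr Y_\infty$-measurable.

A jump is hidden if a drift in the Brownian motion produces the same output. This leads to the subspace
\[
\mathcal M=\{x\in\R^m:\ H(z)x=H(z)Gk(z)\text{ for some strictly proper real rational vector }k\}.
\]
To compute it, define
\[
U_0=\ran C^T,\qquad U_{j+1}=U_j+A^T\bigl(U_j\cap\ker (BG)^T\bigr),\qquad U=\textstyle\bigcup_jU_j .
\]
The space $U^\perp$ is the weakly unobservable subspace of the system $(A,BG,C)$, see \cite[Chapter 7]{TSH}.

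\begin{lemma}\label{lem-M}
A vector $x$ belongs to $\mathcal M$ if and only if $Bx\in U^\perp$.
\end{lemma}
\begin{proof}
Let $\kappa$ be the smooth function on $[0,\infty)$ with Laplace transform $k$. The identity $Hx=HGk$ says that the solution of
\begin{equation}\label{eq-nulling}
\zeta'=A\zeta-BG\kappa,\qquad\zeta(0)=Bx,
\end{equation}
satisfies $C\zeta\equiv0$. In that case $\zeta\perp U_0$. If $\zeta\perp U_j$ and $v\in U_j\cap\ker(BG)^T$, then $0=v^T\zeta'=(A^Tv)^T\zeta$. Hence $\zeta\perp U$, and in particular $Bx\perp U$.

Conversely, $A^T(U\cap\ker(BG)^T)\subset U$ implies $AU^\perp\subset U^\perp+\ran BG$. So there is a matrix $R$ such that $A-BGR$ leaves $U^\perp$ invariant. If $Bx\in U^\perp$, then $\zeta(t)=\ee^{(A-BGR)t}Bx$ stays in $U^\perp\subset\ker C$ and solves \eqref{eq-nulling} with $\kappa=R\zeta$.
\end{proof}

\begin{lemma}\label{lem-U}
For $v\in U$ and $t\in\R$, the variable $v^TX(t)$ is $\mathscr Y_t$-measurable.
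\end{lemma}
\begin{proof}
The claim holds on $U_0$. Suppose that it holds on $U_j$, and let $v\in U_j\cap\ker(BG)^T$. The L\'evy process $v^TBL$ is pure-jump and has the same jumps as $v^TX$. Its increments before time $t$ are therefore $\mathscr Y_t$-measurable. Hence so is
\[
\int_{t-\epsilon}^tv^TAX(u)\dd u=v^T[X(t)-X(t-\epsilon)]-v^TB[L(t)-L(t-\epsilon)].
\]
Dividing by $\epsilon$ and letting $\epsilon\downarrow0$ gives $v^TAX(t-)$, which equals $(A^Tv)^TX(t)$ almost surely.
\end{proof}

\begin{theorem}\label{thm-exact}
Consider the following conditions, of which the first two are void for pure-jump $L$.
\begin{enumerate}
\item[\rm(G)] $H(z)G$ is injective for every $z$ with $\re z>0$.
\item[\rm(G$'$)] $H(z)G$ is injective for some $z$ with $\re z>0$.
\item[\rm(J)] There is a Borel set $\mathcal D\ni0$ with $\nu(\R^m\setminus\mathcal D)=0$ such that no two distinct points of $\mathcal D$ differ by an element of $\mathcal M$.
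\end{enumerate}
\begin{enumerate}[i)]
\item $L$ is causally recoverable if and only if {\rm(G)} and {\rm(J)} hold.
\item $L$ is recoverable if {\rm(G$'$)} and {\rm(J)} hold. Condition {\rm(G$'$)} is necessary for this, and so is {\rm(J)} if $H(\ii\omega)G$ is injective for all real $\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $Y=Y^W+Y^J$ for the outputs produced by $GW$ and by $J$.

\emph{Step 1: sufficiency.} By Lemma \ref{lem-U}, the projections onto $U$ of the jumps of $X$ up to time $t$ are $\mathscr Y_t$-measurable. By Lemma \ref{lem-M} they determine the jumps of $L$ modulo $\mathcal M$. Almost surely all jumps lie in $\mathcal D$. On $\mathcal D$ the quotient map is injective, and so it has a Borel inverse. Thus the jumps of $L$, the increments of $J$, and the values of $Y^J$ and $Y^W$ up to time $t$ are $\mathscr Y_t$-measurable. By Lemma \ref{lem-gauss}, $W$ is recovered from $Y^W$ under (G$'$), and causally so under (G).

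\emph{Step 2: necessity of {\rm(G)} and {\rm(G$'$)}.} The increments of $L$ on an interval determine those of $W$. We have $\mathscr Y_t\subset\sigma(Y^W(u):u\le t)\vee\sigma(J)$, and $J$ is independent of $W$. Hence a function of $W$ which is $\mathscr Y_t$-measurable is measurable with respect to $\sigma(Y^W(u):u\le t)$. The same holds for $t=\infty$, and Lemma \ref{lem-gauss} applies.

\emph{Step 3: necessity of {\rm(J)}.} Suppose that $L$ is causally recoverable. Then there are a measurable map $\Phi$ and a measurable set $\mathcal A$ of paths, with $\Pb(L\in\mathcal A)=1$, such that the restriction to $[0,1]$ of any path in $\mathcal A$ is obtained by applying $\Phi$ to its output on $(-\infty,1]$. Let $\Pi$ be the Poisson measure of the jumps of $L$. Mecke's formula \cite[Theorem 4.1]{LP} gives
\[
0=\E\int_{(0,1)\times\R^m}\ind_{\{L\notin\mathcal A\}}\,\Pi(\dd\tau,\dd x)=\int_0^1\!\!\int\Pb\bigl(L+x\ind_{[\tau,\infty)}\notin\mathcal A\bigr)\nu(\dd x)\dd\tau .
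\]
So we can fix $\tau\in(0,1)$ such that the Borel set $\mathcal D=\{x:\Pb(L+x\ind_{[\tau,\infty)}\in\mathcal A)=1\}$ carries $\nu$. It contains $0$.

Let $x,x'\in\mathcal D$ with $x-x'\in\mathcal M$. There is a locally bounded function $\kappa$, vanishing on $(-\infty,0)$, with
\begin{equation}\label{eq-mask}
g(t)(x-x')=\int_\R g(t-u)G\kappa(u)\dd u .
\end{equation}
Put $f(t)=G\int_0^t\kappa(u-\tau)\ind_{\{u\le1\}}\dd u$. By the Cameron--Martin theorem, $L+f$ and $L$ have equivalent laws. Therefore both $L+x\ind_{[\tau,\infty)}$ and $L+f+x'\ind_{[\tau,\infty)}$ lie in $\mathcal A$ almost surely. By \eqref{eq-mask} they have the same output up to time $1$, so they agree on $[0,1]$. Since $f$ is continuous, $x=x'$.

In part ii), the map $\Phi$ uses the whole output. If $H(\ii\omega)G$ is always injective, then the vector $k$ in $H(x-x')=HGk$ has no poles on the imaginary axis. It is then the Fourier transform of some $\kappa\in L^2(\R)$ satisfying \eqref{eq-mask}, and the same argument applies with $f(t)=G\int_0^t\kappa(u-\tau)\dd u$.
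\end{proof}

\begin{corollary}\label{cor-exact}
\begin{enumerate}[i)]
\item Under Assumption \ref{as-obs}, every pure-jump $L$ is causally recoverable.
\item Let $Y=X^1+\dots+X^m$, where $\dd X^i=-\lambda_iX^i\dd t+\dd L^i$, the rates $\lambda_i>0$ are distinct and the $L^i$ are independent. The summands are functions of $Y$ if and only if either no $L^i$ has a Gaussian part, or exactly one has and the L\'evy measures of $L^1,\dots,L^m$ are mutually singular. They are then functions of the past of $Y$.
\end{enumerate}
\end{corollary}
\begin{proof}
In i) we have $\mathcal M=\{0\}$. In ii), $H(z)x=\sum_ix^i/(z+\lambda_i)$, and the case without Gaussian parts is covered by i). With two or more Gaussian parts, (G$'$) fails. With exactly one, say that of $L^j$, the function $HG$ is a nonzero multiple of $1/(z+\lambda_j)$, and $\mathcal M=\{x:\sum_ix^i=0\}$. As $\nu$ lives on the coordinate axes, (J) says that the $m$ L\'evy measures are carried by disjoint sets.
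\end{proof}
For instance, a Gaussian factor, an upward spike factor and a downward spike factor can be separated exactly. A Gaussian factor and two upward spike factors with exponential jump sizes cannot.

\begin{remark}\label{rem-linear}
If $L$ is centred with finite variance, the error of the best linear reconstruction is the same as for a Brownian motion with the same covariance. If that covariance is nonsingular and $m>d$, then (G$'$) fails for the Brownian motion and the error is positive. The recovery in Corollary \ref{cor-exact} is then necessarily nonlinear.
\end{remark}

\section{Approximate recovery from discrete-time observations}\label{sec-upper}
We now suppose that $L\in\mathscr L_\alpha(K)$ has an unknown law, and that we observe
\[
Z_k=Y(kh)+\eta_k,\qquad0\le kh\le2 .
\]
The errors $\eta_k$ are i.i.d., symmetric and independent of $L$, with $\E|\eta_k|^2\le\sigma^2$. The bound $\sigma\in[0,1]$ may depend on $h$, and $\sigma=0$ is allowed. We want to estimate $X(t)$ and $L(t)$ for $t\in[0,1]$. Nothing in this section depends on the distribution of $X(0)$.

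With $\theta=1/\alpha-1/2$, define the effective meshes
\begin{equation}\label{eq-scales}
\delta_1=\max\bigl\{h,\ (\sigma^2h)^{1/(2\theta+2r_1+2)}\bigr\},\qquad\delta_{i+1}=\delta_i^{\,\theta/(\theta+r_{i+1}-r_i)},\quad 1\le i<s,
\end{equation}
and the rate
\begin{equation}\label{eq-rate}
\varepsilon_h=\begin{cases}\delta_s^{1/\alpha},&r_s=p-1,\\ \delta_s^{\theta},&r_s<p-1.\end{cases}
\end{equation}
As $h\to0$, each $\delta_i$ tends to zero and $\delta_{i+1}/\delta_i\to\infty$.

\begin{assumption}\label{as-alpha}
Either $\alpha\ge2/3$, or $r_s=p-1$ and $r_{i+1}-r_i\le2$ for all $i<s$.
\end{assumption}

The estimator works through the active levels in order. Estimates made on windows of length $\delta_i$ serve as the data of a robust regression on a window of length $\delta_{i+1}$. The next definition records what is preserved from one stage to the next.

\subsection{Local estimators}
Write $\pi_rx=(x_0,\dots,x_r)$.
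\begin{definition}\label{def-local}
A \emph{local estimator of level $r$ and width $\delta\in h\N$} is a Borel function $T$ of a sequence $z=(z_k)_{0\le kh<\delta}$, defined for each small $h$, such that
\begin{enumerate}[a)]
\item $T\bigl((z_k+C\ee^{Akh}x)_k\bigr)=T(z)+\pi_rx$ for all $x\in\R^n$,
\item $T(-z)=-T(z)$,
\item $\wn{T(Z)-\pi_rX(0)}\lesssim\delta^{1/\alpha}$.
\end{enumerate}
\end{definition}
By a), the error does not depend on $X(0)$. By b), it is an odd function of the increments of $L$ and of the measurement errors in the window.

\begin{lemma}\label{lem-first}
There is a local estimator of level $r_1$ and width $\delta\asymp\delta_1$.
\end{lemma}
\begin{proof}
Let $\delta=Mh$ with $M=\max\{p,\lceil\delta_1/h\rceil\}$. Let $\hat x$ minimize $\sum_{k<M}|z_k-C\ee^{Akh}x|^2$, and put $T=\pi_{r_1}\hat x$. If $\Lambda$ multiplies block $\ell$ by $\delta^\ell$, then $\delta\Lambda A\Lambda^{-1}=\mathcal N+O(\delta)$, and hence
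\[
C\ee^{Akh}\Lambda^{-1}=C\ee^{\mathcal Nk/M}+O(\delta).
\]
For $x\ne0$, Lemma \ref{lem-stair} shows that $C\ee^{\mathcal Nt}x$ is a nonzero polynomial of degree less than $p$. The averaged Gram matrix of $(C\ee^{\mathcal Nk/M})_{k<M}$ is thus positive definite for every $M\ge p$, and also in the limit $M\to\infty$. So it is bounded below uniformly in $M$. For small $h$ it follows that $\hat x$ is unique, that a) and b) hold, and that
\[
\Lambda(\hat x-X(0))=\frac1M\sum_{k<M}P_k\Bigl(\int_0^{kh}g(kh-u)\dd L(u)+\eta_k\Bigr)
\]
with deterministic matrices $|P_k|\lesssim1$. By \eqref{eq-orders} and Lemma \ref{lem-tail},
\[
\wn{\Lambda(\hat x-X(0))}\lesssim\delta^{r_1+1/\alpha}+\sigma(h/\delta)^{1/2}\lesssim\delta^{r_1+1/\alpha},
\]
where the last step uses $\delta\ge\delta_1$. This gives c) for the blocks $\ell\le r_1$.
\end{proof}

\subsection{Passage to the next level}
The errors of a local estimator are heavy-tailed and need not have a density. We average them by a regression of Huber's type \cite{Huber}, with the loss $\chi(z)=(1+|z|^2)^{1/2}$.

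\begin{lemma}\label{lem-huber}
Let $y_k=v_k\beta+w_k+u_k$ for $k=1,\dots,M$. Suppose that the matrices $v_k$ are deterministic with $|v_k|\le c_1$ and $M^{-1}\sum v_k^Tv_k\ge c_2\Id$, where $c_2>0$, and that the $w_k$ are independent and symmetric with $\wn{w_k}\le c_3$. The random vectors $\beta$ and $u_k$ are arbitrary. Then $b\mapsto\sum_k\chi(y_k-v_kb)$ has a unique minimizer $\hat\beta$, and
\[
\|\hat\beta-\beta\|_\alpha\le c\Bigl(M^{-1/2}+\bigl\|\max_k|u_k|\bigr\|_\alpha\Bigr),
\]
where $c$ depends only on $c_1,c_2,c_3$ and $\alpha$. Without symmetry, the bound holds with $1$ in place of $M^{-1/2}$.
\end{lemma}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

Let $T$ be a local estimator of level $r=r_i$ and width $\delta\asymp\delta_i$. Split vectors and matrices into the levels $\ell\le r$, labelled $a$, and the levels $\ell>r$, labelled $b$. Write $X(k\delta)=(a_k,b_k)$ and
\[
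X((k+1)\delta)=FX(k\delta)+\zeta_k,\qquad F=\ee^{A\delta},\qquad\zeta_k=\int_{k\delta}^{(k+1)\delta}\ee^{A((k+1)\delta-u)}B\,\dd L(u).
\]
Applying $T$ to the data in $[k\delta,(k+1)\delta)$ gives $\hat a_k=a_k+e_k$. The pairs $(e_k,\zeta_k)$ are i.i.d.\ and symmetric, and $\wn{e_k}+\wn{\zeta_k}\lesssim\delta^{1/\alpha}$. Define statistics $\bar b_k$ by $\bar b_0=0$ and $\bar b_{k+1}=F_{bb}\bar b_k+F_{ba}\hat a_k$. Then
\begin{equation}\label{eq-b}
b_k=F_{bb}^kb_0+\bar b_k+\xi_k,\qquad\xi_k=\sum_{l<k}F_{bb}^{k-1-l}\bigl(\zeta_l^b-F_{ba}e_l\bigr).
\end{equation}
Substituting this into the equation for $a_{k+1}$ yields a regression for $b_0$:
\begin{equation}\label{eq-reg}
\hat a_{k+1}-F_{aa}\hat a_k-F_{ab}\bar b_k=F_{ab}F_{bb}^kb_0+\bigl(\zeta_k^a+e_{k+1}-F_{aa}e_k\bigr)+F_{ab}\xi_k .
\end{equation}

\begin{proposition}\label{prop-step}
Let Assumption \ref{as-alpha} hold, and let $T$ be as above.
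\begin{enumerate}[i)]
\item If $i<s$, there is a local estimator of level $r_{i+1}$ and width $\delta'\asymp\delta_{i+1}$.
\item If $i=s$ and $r_s<p-1$, there is an estimator $\hat b$ with $\|\hat b-b_0\|_\alpha\lesssim\delta^\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\delta'=M\delta$ with $M$ even. In case i) choose $\delta'\asymp\delta_{i+1}$ and put $j=r_{i+1}-r$. In case ii) let $\delta'$ converge to a small positive constant. In both cases $M\to\infty$. Let $\Lambda$ multiply block $\ell>r$ by $(\delta')^{\ell-r-1}$. We divide \eqref{eq-reg} by $\delta^{1/\alpha}$ and keep the even $k\le M-2$. This gives the model of Lemma \ref{lem-huber} with
\[
\beta=\delta^{1-1/\alpha}\Lambda b_0,\qquad v_k=\delta^{-1}F_{ab}F_{bb}^k\Lambda^{-1},\qquad u_k=\delta^{-1/\alpha}F_{ab}\xi_k .
\]
The corresponding $w_k$ depend on disjoint pairs of windows. They are therefore independent and symmetric, with $\wn{w_k}\lesssim1$.

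\emph{Step 1: the design.} Put $\tilde F=\Lambda F_{bb}\Lambda^{-1}$. We use \eqref{eq-orders} together with $F=\Id+\delta A+O(\delta^2)$. Block by block, these give
\[
\delta^{-1}F_{ab}\Lambda^{-1}=\mathcal N_{ab}+O(\delta'+M^{-1}),\qquad M(\tilde F-\Id)=\mathcal N_{bb}+O(\delta'+M^{-1}).
\]
Hence the powers $\tilde F^k$, $|k|\le M$, are uniformly bounded, and
\[
v_k=\mathcal N_{ab}\,\ee^{\mathcal N_{bb}k/M}+O(\delta'+M^{-1}).
\]
Since the blocks $A_{\ell,\ell+1}$ are injective, $\mathcal N_{ab}\ee^{\mathcal N_{bb}t}b$ is a nonzero polynomial in $t$ for every $b\neq0$. The conditions of Lemma \ref{lem-huber} on $v_k$ therefore hold once $\delta'$ and $M^{-1}$ are small enough. This fixes the constant in case ii).

\emph{Step 2: the remainder.} Put $\omega=(\delta')^{j-1}$ in case i) and $\omega=\delta$ in case ii). In case i), Assumption \ref{as-alpha} gives $\theta\le1$ or $j\le2$. Thus $\theta(j-1)\le\theta+j$, which by \eqref{eq-scales} means $\delta\lesssim\omega$.

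For $t\le\delta$, the block rows of $\ee^{At}B$ at inactive levels are $O(\delta)$. The active levels above $r$, if there are any, are multiplied by at most $(\delta')^{j-1}$ under $\Lambda$. Also $|\Lambda F_{ba}|\lesssim\delta$. Consequently
\[
\bigl\|\Lambda(\zeta^b_l-F_{ba}e_l)\bigr\|_\alpha\lesssim\omega\,\delta^{1/\alpha}.
\]
Now $\Lambda\xi_k=\tilde F^{k-1}\sum_{l<k}\tilde F^{-l}\Lambda(\zeta_l^b-F_{ba}e_l)$, and the summands are independent and symmetric. Lemma \ref{lem-tail} yields
\begin{equation}\label{eq-rem}
\bigl\|\max_k|u_k|\bigr\|_\alpha\lesssim\delta^{1-1/\alpha}\,\omega\,(\delta')^{1/\alpha}.
\end{equation}
In case i), the relation $\delta^\theta\asymp(\delta')^{\theta+j}$ is equivalent to
\begin{equation}\label{eq-balance}
\delta^{1/\alpha-1}M^{-1/2}\asymp(\delta')^{j-1+1/\alpha},
\end{equation}
so the right side of \eqref{eq-rem} is of order $M^{-1/2}$. In case ii) it is of order $\delta^{2-1/\alpha}\le\delta^{1/2}\asymp M^{-1/2}$, because $\alpha\ge2/3$.

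\emph{Step 3: conclusion.} Let $\hat b=\delta^{1/\alpha-1}\Lambda^{-1}\hat\beta$. By Lemma \ref{lem-huber},
\[
\|\Lambda(\hat b-b_0)\|_\alpha\lesssim\delta^{1/\alpha-1}M^{-1/2}.
\]
This proves ii). In case i), \eqref{eq-balance} bounds the error in block $\ell$ by a multiple of $(\delta')^{r_{i+1}-\ell+1/\alpha}$. Thus $T'=\pi_{r_{i+1}}(\hat a_0,\hat b)$ satisfies c) in Definition \ref{def-local}. Adding $(C\ee^{Akh}x)_k$ to the data adds $\pi_rF^kx$ to $\hat a_k$, and hence $F_{ab}F_{bb}^kx^b$ to the left side of \eqref{eq-reg}. By uniqueness of the minimizer it adds $x^b$ to $\hat b$, which proves a). Property b) holds because $\chi$ is even.
\end{proof}

\subsection{Approximation of the state and of the driving process}
Lemma \ref{lem-first} and Proposition \ref{prop-step} provide a local estimator of level $r_s$ and width $\delta\asymp\delta_s$. In the notation introduced for it above, put
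\[
\hat X_k=\bigl(\hat a_k,\ F_{bb}^k\hat b+\bar b_k\bigr),
\]
where the second component is absent if $r_s=p-1$. Let $B^+$ be a left inverse of $B$. For $t\in[0,1]$ and $k=\lfloor t/\delta\rfloor$ define
\[
\hat X(t)=\ee^{A(t-k\delta)}\hat X_k,\qquad\hat L(t)=B^+\sum_{l<k}\bigl(\hat X_{l+1}-F\hat X_l\bigr).
\]
These estimators use only the data, the coefficient matrices, $\alpha$ and $\sigma$.

\begin{theorem}\label{thm-upper}
Let Assumptions \ref{as-obs} and \ref{as-alpha} hold. Uniformly in $L\in\mathscr L_\alpha(K)$, in the law of the measurement errors and in $t\in[0,1]$,
\[
\|\hat X(t)-X(t)\|_\alpha\lesssim\varepsilon_h,\qquad\|\hat L(t)-L(t)\|_\alpha\lesssim\varepsilon_h+\delta_s .
\]
\end{theorem}
\begin{proof}
Let $\Delta_k=\hat X_k-X(k\delta)$. Its $a$-component is $e_k$. If $r_s<p-1$, its $b$-component is $F_{bb}^k(\hat b-b_0)-\xi_k$. The powers $F_{bb}^k$ are bounded for $|k|\delta\le1$, and the summands in \eqref{eq-b} are of order $\delta^{1+1/\alpha}$. So Lemma \ref{lem-tail} and Proposition \ref{prop-step} give
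\[
\bigl\|\max_{k\delta\le1}|\Delta_k^b|\bigr\|_\alpha\lesssim\delta^\theta+\delta\lesssim\varepsilon_h .
\]
The noise between $k\delta$ and $t$ contributes at most a multiple of $\delta^{1/\alpha}\lesssim\varepsilon_h$ to either error. This proves the first bound. For the second, write
\[
\sum_{l<k}(\hat X_{l+1}-F\hat X_l)-BL(k\delta)=\Delta_k-\Delta_0+(\Id-F)\sum_{l<k}\Delta_l+\Bigl(\sum_{l<k}\zeta_l-BL(k\delta)\Bigr).
\]
The last term is the integral of a function of size $O(\delta)$ against $L$, so it is of order $\delta$. In the third term $|\Id-F|\lesssim\delta$. Moreover $\|\sum_{l<k}e_l\|_\alpha\lesssim1$ by Lemma \ref{lem-tail}, and $\|\sum_{l<k}\Delta_l^b\|_\alpha\lesssim\varepsilon_h/\delta$. The claim follows.
\end{proof}

\section{Optimality of the rates of recovery}\label{sec-lower}
In this section we show that $\varepsilon_h$ cannot be improved in the following class of models.
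\begin{definition}
A model satisfying Assumption \ref{as-obs} is \emph{regular} if $(A,B)$ is controllable and every level $\ell\le r_s$ satisfies either $m_\ell=d_\ell$, or $m_\ell=0$ and $d_{\ell+1}=d_\ell$.
\end{definition}
Controllability can always be arranged by restricting the state space. Every such model with scalar output is regular, since then all $d_\ell=1$. So is every model with invertible $B$, since then $m_\ell=d_\ell$ for all $\ell$.

We take $L$ to be a standard Brownian motion in $\R^m$ evaluated along an independent two-sided $\alpha/2$-stable subordinator $S$. Then $L$ is isotropic $\alpha$-stable, and we scale $S$ so that $L\in\mathscr L_\alpha(K)$. We take $\eta_k$ Gaussian with covariance $(\sigma^2/d)\Id$. Revealing $S$ to the statistician makes the problem Gaussian, and we bound the resulting conditional variance from below.

\subsection{The dual problem}
Put $\delta_1^*=h\lfloor\delta_1/h\rfloor$ and $\delta_{i+1}^*=\delta_i^*\lfloor\delta_{i+1}/\delta_i^*\rfloor$, so that $\delta_i^*\asymp\delta_i$. An \emph{$i$-block} is an open interval $(k\delta_i^*,(k+1)\delta_i^*)$ with $k\ge0$. Fix a unit vector $v\in\R^n$ and a time $t_0\in(0,1]\cap\delta_s^*\N$. The target $\Xi$ will be $v^TX(t_0)$ or $v^TBL(t_0)$. Accordingly let
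\[
\varphi^*(t)=\ee^{A^T(t_0-t)}v\,\ind_{\{t\le t_0\}}\qquad\text{or}\qquad\varphi^*(t)=v\,\ind_{\{0<t\le t_0\}}.
\]
For weights $c_k\in\R^d$, $0\le kh\le2$, and an interval $I$, define
\[
\varphi(t)=\varphi^*(t)-\sum_k\ee^{A^T(kh-t)}C^Tc_k\ind_{\{t\le kh\}},\qquad
\mathcal E(I)=\int_I|B^T\varphi|^2\dd S+\frac{\sigma^2}{d}\sum_{kh\in I}|c_k|^2 .
\]
Then $\Xi-\sum c_k^TZ_k=\int\varphi^TB\,\dd L-\sum c_k^T\eta_k$, whose variance given $S$ is $\mathcal E(\R)$. The conditional law of $\Xi$ given $S$ and the data is therefore Gaussian with variance
\begin{equation}\label{eq-V}
\mathcal V=\min_{(c_k)}\mathcal E(\R).
\end{equation}
Between its jumps, $\varphi$ solves $-\varphi'=A^T\varphi+f$, where $f=0$ for the first target and $f=-A^Tv\ind_{(0,t_0]}$ for the second. In blocks, with the first term omitted for $\ell=0$,
\begin{equation}\label{eq-adjoint}
-\varphi_\ell'=A_{\ell-1,\ell}^T\varphi_{\ell-1}+\sum_{k\ge\ell}A_{k\ell}^T\varphi_k+f_\ell .
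\end{equation}
The jumps $C^Tc_k$ affect only $\varphi_0$. The jumps of $\varphi^*$ occur at $0$ and $t_0$, which lie in no block. We write $\varphi_{>r}=(\varphi_\ell)_{\ell>r}$.

\begin{lemma}\label{lem-dual}
Let the model be regular. For every $i$-block $I$ there is a function $\Gamma_I\ge0$ of $S$, with $\E\Gamma_I\lesssim1$, such that simultaneously for all weights
\[
\sup_I|\varphi_{r_i}|\lesssim\delta_i^{-1/\alpha}\bigl(\Gamma_I\mathcal E(I)\bigr)^{1/2}+\delta_i\Bigl(1+\sup_I|\varphi_{>r_i}|\Bigr).
\]
\end{lemma}
\begin{proof}
We use induction on $i$. Put $\delta=\delta_i^*$, $r=r_{i-1}$ with the convention $r_0=-1$, and $j=r_i-r$. Write $I=(t_I,t_I+\delta)$ and define
\[
\psi_\ell(\tau)=\delta^{r_i-\ell}\varphi_\ell(t_I+\delta\tau),\qquad r<\ell\le r_i,\quad0<\tau<1 .
\]
Let $\Psi=\sup|\psi|$, which is finite, and $w=1+\sup_I|\varphi_{>r_i}|$.

\emph{Step 1: the input from the previous level.} Put $\mu=\sum_{kh\in I}|c_k|$ if $i=1$, and $\mu=\int_I|\varphi_r|\dd t$ if $i>1$. We claim that
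\begin{equation}\label{eq-mu}
\delta^{j-1}\mu\lesssim\delta^{-1/\alpha}\bigl(\bar\Gamma\mathcal E(I)\bigr)^{1/2}+\delta(\Psi+w)
\end{equation}
for a function $\bar\Gamma$ of $S$ with $\E\bar\Gamma\lesssim1$.

Let $i=1$. If $\delta=h$, then $\mu=0$. Otherwise $\delta_1>h$, so that $\sigma h^{1/2}\asymp\delta^{\theta+r_1+1}$. By the Cauchy--Schwarz inequality,
\[
\delta^{r_1}\mu\lesssim\delta^{r_1}(\delta/h)^{1/2}\sigma^{-1}\mathcal E(I)^{1/2}\asymp\delta^{-1/\alpha}\mathcal E(I)^{1/2}.
\]
Let $i>1$. Apply the induction hypothesis on each $(i-1)$-block $I'\subset I$, and let $\bar\Gamma$ be the average of the $\Gamma_{I'}$. Again by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-L1}
\int_I|\varphi_r|\dd t\lesssim\delta_{i-1}^{-\theta}\,\delta^{1/2}\bigl(\bar\Gamma\mathcal E(I)\bigr)^{1/2}+\delta\,\delta_{i-1}\Bigl(1+\sup_I|\varphi_{>r}|\Bigr).
\end{equation}
Now $\delta_{i-1}^\theta\asymp\delta^{\theta+j}$ and $1+\sup_I|\varphi_{>r}|\lesssim\delta^{1-j}\Psi+w$. This gives \eqref{eq-mu}.

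\emph{Step 2: approximation by a polynomial.} Let $\mathcal N_*$ be the part of $\mathcal N$ belonging to the levels $r<\ell\le r_i$. By \eqref{eq-adjoint}, the measure $\dd\psi+\mathcal N_*^T\psi\,\dd\tau$ has total variation at most a constant times
\[
R=\delta^{j-1}\mu+\delta(\Psi+w).
\]
Hence $\psi(\tau)=\ee^{-\mathcal N_*^T\tau}\psi(0+)+O(R)$. The last block of $\ee^{-\mathcal N_*^T\tau}\psi(0+)$ is a polynomial $P(\tau)$ of degree less than $j$. By regularity, the blocks $A_{\ell,\ell+1}$ with $r<\ell<r_i$ are square, and so they are invertible. Therefore $P$ determines $\psi(0+)$.

Fix $j$ disjoint closed intervals $O_1,\dots,O_j\subset(0,1)$ of positive length. Lagrange interpolation through one point of each gives $|\psi(0+)|\lesssim\max_l\inf_{O_l}|P|$. With $I_l=t_I+\delta O_l$ it follows that
\[
\Psi\lesssim\max_l\inf_{I_l}|\varphi_{r_i}|+R .
\]

\emph{Step 3: the noise at level $r_i$.} Since $m_{r_i}=d_{r_i}$, Lemma \ref{lem-stair} gives $\inf_{I_l}|\varphi_{r_i}|^2\lesssim\mathcal E(I)/S(I_l)$, where $S(I_l)$ is the increment of $S$ over $I_l$. Put
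\[
\Gamma_I=\bar\Gamma+\sum_l\delta^{2/\alpha}/S(I_l).
\]
Then $\E\Gamma_I\lesssim1$, by self-similarity and because a positive stable variable has finite negative moments. Combining the three steps,
\[
\Psi\lesssim\delta^{-1/\alpha}\bigl(\Gamma_I\mathcal E(I)\bigr)^{1/2}+\delta w+\delta\Psi .
\]
The implied constant is deterministic, so the last term can be absorbed for small $h$.
\end{proof}

\subsection{The minimax rates}
\begin{theorem}\label{thm-lower}
Let the model be regular with $p\ge2$, let $0<\alpha<2$, and let $L$ and $\eta$ be as above. Then
\[
\lim_{c\downarrow0}\ \liminf_{h\to0}\ \inf_{\tilde X}\ \sup_{t\in[0,1]}\Pb\bigl(|\tilde X(t)-X(t)|>c\,\varepsilon_h\bigr)=1,
\]
where the infimum is over all estimators based on $(Z_k)_{0\le kh\le2}$. The same holds with $L$ in place of $X$.
\end{theorem}
\begin{proof}
For each of the two targets we find $v$ and $t_0$ such that $\mathcal V\ge\varepsilon_h^2/\Gamma^*$, where the variables $\Gamma^*$ are tight as $h\to0$. This suffices, because a Gaussian density is bounded by the reciprocal of $\sqrt{2\pi}$ times its standard deviation. Indeed, every estimator $\tilde\Xi$ then satisfies
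\[
\Pb\bigl(|\tilde\Xi-\Xi|\le c\,\varepsilon_h\bigr)\le\E\min\bigl\{1,c\sqrt{\Gamma^*}\bigr\}.
\]

\emph{Case $r_s=p-1$.} Take $v\in E_{p-1}$ and any admissible $t_0$. Since $p\ge2$, the component $\varphi_{p-1}$ has a jump of size one at $t_0$, whatever the weights. Hence $\sup_I|\varphi_{p-1}|\ge1/2$ on at least one of the two $s$-blocks $I_\pm$ adjacent to $t_0$. There are no levels above $p-1$, so Lemma \ref{lem-dual} gives
\[
1\lesssim\delta_s^{-2/\alpha}(\Gamma_{I_-}+\Gamma_{I_+})\,\mathcal E(\R).
\]
By \eqref{eq-V} this is the required bound.

\emph{Case $r_s<p-1$.} Let $r=r_s$, split the levels into $a$ and $b$ as in Section \ref{sec-upper}, and put $q=\varphi_{>r}$. Then $q$ vanishes after time $2$, and apart from a possible jump at $t_0$ it solves
\[
-q'=A_{bb}^Tq+A_{ab}^T\varphi^a+f^b .
\]
The term $A_{ab}^T\varphi^a$ involves only $\varphi_r$. With $\mu=\int_0^2|\varphi_r|\dd t$ we therefore have $\sup_{t\ge0}|q(t)|\lesssim1+\mu$. Summing the bound of Lemma \ref{lem-dual} over the $s$-blocks that meet $(0,2)$, as in \eqref{eq-L1}, gives
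\[
\mu\lesssim\delta_s^{-\theta}\bigl(\bar\Gamma\mathcal E(\R)\bigr)^{1/2}+\delta_s(1+\mu),\qquad\E\bar\Gamma\lesssim1 .
\]
The term $\delta_s\mu$ can be absorbed.

By variation of constants, $q(0)=q^*+O(\mu)$, where $q^*$ is as follows. For the target $v^TX(t_0)$ take $v\in E_{p-1}$. Then $q^*=\ee^{A_{bb}^Tt_0}v^b$. For the target $v^TBL(t_0)$ take $v\in E_r$ with $A_{r,r+1}^Tv_r\ne0$. Then $q^*=-\int_0^{t_0}\ee^{A_{bb}^Tt}\dd t\,A_{ab}^Tv^a$. If $t_0$ converges to a sufficiently small positive number, then $|q^*|\asymp1$ in both cases.

Finally, $\varphi(t)=\ee^{-A^Tt}\varphi(0)$ for $t\le0$. So $\mathcal E(\R)\ge\lambda_S|q(0)|^2$, where $\lambda_S$ is the smallest eigenvalue of $\int_{-\infty}^0\ee^{-At}BB^T\ee^{-A^Tt}\dd S(t)$. It is almost surely positive, because $(A,B)$ is controllable and $S$ is strictly increasing. Altogether
\[
1\lesssim|q(0)|+\mu\lesssim\bigl(\lambda_S^{-1/2}+\delta_s^{-\theta}\bar\Gamma^{1/2}\bigr)\mathcal E(\R)^{1/2}+\delta_s ,
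\]
and hence $\delta_s^{2\theta}\lesssim(\bar\Gamma+\lambda_S^{-1})\mathcal V$.
\end{proof}

We call a rate \emph{minimax} if some estimator has an error of that order in probability, uniformly in $t\in[0,1]$, in $L\in\mathscr L_\alpha(K)$ and in the law of the measurement errors, and no estimator has a uniformly smaller order.

\begin{corollary}\label{cor-minimax}
Let the model be regular with $p\ge2$.
\begin{enumerate}[i)]
\item Under Assumption \ref{as-alpha}, the minimax rate for the state is $\varepsilon_h$.
\item If $\alpha\ge1$, or if $\alpha\ge2/3$ and $r_s<p-1$, the minimax rate for the driving process is $\varepsilon_h$.
\item Let $B$ be invertible, $0<\alpha<2$ and $\rho=(2-\alpha)/(2+\alpha)$. The minimax rate for the state is
\[
h^{\rho^{p-1}/\alpha}\quad\text{if }\sigma=0,\qquad h^{\rho^{p-1}/(2+\alpha)}\quad\text{if }\sigma=1 .
\]
For a sum of $m\ge2$ Ornstein--Uhlenbeck processes with distinct rates this applies with $p=m$.
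\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorems \ref{thm-upper} and \ref{thm-lower}. In ii) we have $\delta_s\le\varepsilon_h$. In iii) all levels are active, $\theta/(\theta+1)=\rho$ and $1/(2\theta+2)=\alpha/(2+\alpha)$.
\end{proof}

\begin{remark}
The class $\mathscr L_\alpha(K)$ allows dependence between the components of $L$, and the least favourable driver above has dependent components. We do not claim optimality over smaller classes. The case $r_s<p-1$ of Theorem \ref{thm-lower} uses that the observation window is bounded, whereas the case $r_s=p-1$ does not.
\end{remark}

\section{Generalized method of moments estimation with more sources than outputs}\label{sec-gmm}
We now apply the reconstruction to the estimation of the law of $L$. Neither regularity nor Assumption \ref{as-alpha} is needed. Let $h^{-1}\in\N$, and suppose that $Z_k$ is observed for $-3\le kh\le N+1$. Write $\Delta L_k=L(k)-L(k-1)$.

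Adding to $L$ a drift from $\ker H(0)$ does not change $Y$, and this kernel is nontrivial if $m>d$. When the law of $L$ is unknown, one must therefore either fix the drift by a normalization or recover centred increments. The next theorem covers both options. Its second case includes subordinators without drift, such as Gamma processes.

\begin{theorem}\label{thm-incr}
Let Assumption \ref{as-obs} hold, and let $L$ be a pure-jump process of unknown law satisfying \eqref{eq-tail}. In each of the following cases there are statistics $\hat D_1,\dots,\hat D_N$ such that, as $h\to0$ and uniformly in $N$,
\[
\max_{k\le N}|\hat D_k-D_k|=O_\Pb\bigl(N^{1/\alpha}h^\gamma\bigr),\qquad\gamma=\frac{\min\{1,\alpha\}}{2+\alpha}\,\rho^{p-1}.
\]
\begin{enumerate}[i)]
\item $L$ is symmetric, $D_k=\Delta L_k$ and $\rho=(2-\alpha)/(2+\alpha)$.
\item $\alpha<1$, $L$ is the sum of its jumps, $D_k=\Delta L_k$ and $\rho=1-\alpha$.
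\item $L$ is arbitrary, $D_k=\Delta L_k-L(N)/N$ and $\rho=(2-\alpha)/(2+\alpha)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Regard $BL$ as the driving process and the identity as the input matrix. Then all levels are active and Assumption \ref{as-alpha} holds. Use the bound $\sigma=1$, so that $\delta_1=h^{\alpha/(2+\alpha)}$.

In case i), apply Theorem \ref{thm-upper} to the data in $[k-1,k+1]$ and multiply by $B^+$. This gives
\[
\|\hat D_k-D_k\|_\alpha\lesssim\delta_p^{1/\alpha}+\delta_p\lesssim h^\gamma,
\]
and a union bound completes the proof.

In case ii), repeat the construction with $\delta_{i+1}=\delta_i^{1-\alpha}$, using the versions of Lemmas \ref{lem-tail} and \ref{lem-huber} that do not need symmetry. Lemma \ref{lem-first} is unchanged. In Proposition \ref{prop-step} we have $j=1$ and $\omega=1$, and the right side of \eqref{eq-rem} is now of order one. Hence $\|\Lambda(\hat b-b_0)\|_\alpha\lesssim\delta^{1/\alpha-1}\asymp(\delta')^{1/\alpha}$, which is property c) for the next level. The proof of Theorem \ref{thm-upper} then applies as written.

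In case iii), subtract the data in $[-3,-1]$ from the data in $[k-1,k+1]$. The differences are observations of the same system, driven by the difference of two independent copies of $L$. That driver is symmetric, and the doubling of $K$ and $\sigma^2$ only affects constants. Case i) gives estimates of $\Delta L_k-\Delta L_{-2}$. Subtracting their average over $k\le N$ at most doubles the maximal error.
\end{proof}

Let $(L_\vartheta)_{\vartheta\in\Theta}$ be a parametric family, with $\Theta$ a compact subset of a Euclidean space and the true value $\vartheta_0$ in its interior. Let $f(x,\vartheta)$ be a moment function, continuously differentiable in $\vartheta$. We make the usual assumptions:
\begin{enumerate}[a)]
\item $\E f(L(1),\vartheta)=0$ if and only if $\vartheta=\vartheta_0$;
\item $\E\sup_\vartheta\bigl(|f(L(1),\vartheta)|^2+|\nabla_\vartheta f(L(1),\vartheta)|\bigr)<\infty$;
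\item $G_0=\E\nabla_\vartheta f(L(1),\vartheta_0)$ is injective;
\item the weighting matrices $W_N\ge0$ converge in probability to a positive definite matrix $W_0$.
\end{enumerate}
We also assume that $f$ and $\nabla_\vartheta f$ are Lipschitz in $x$, uniformly in $\vartheta$. This holds, for instance, when the characteristic function is matched at finitely many points. Let $\Omega_0$ be the covariance matrix of $f(L(1),\vartheta_0)$.

\begin{corollary}\label{cor-gmm}
In case i) or ii) of Theorem \ref{thm-incr}, let $\hat\vartheta_N$ minimize $\hat f_N(\vartheta)^TW_N\hat f_N(\vartheta)$, where $\hat f_N(\vartheta)=N^{-1}\sum_{k\le N}f(\hat D_k,\vartheta)$. If $N^{1/2+1/\alpha}h_N^\gamma\to0$, then $\sqrt N(\hat\vartheta_N-\vartheta_0)$ is asymptotically centred normal with covariance matrix
\[
(G_0^TW_0G_0)^{-1}G_0^TW_0\Omega_0W_0G_0(G_0^TW_0G_0)^{-1}.
\]
This is the limit law of the estimator based on the true increments.
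\end{corollary}
\begin{proof}
By Theorem \ref{thm-incr} and the Lipschitz condition, $\hat f_N$ and $\nabla\hat f_N$ differ from their counterparts for the true increments by $o_\Pb(N^{-1/2})$, uniformly on $\Theta$. So they converge uniformly in probability to $\E f(L(1),\cdot)$ and $\E\nabla_\vartheta f(L(1),\cdot)$, and $\sqrt N\hat f_N(\vartheta_0)$ is asymptotically centred normal with covariance $\Omega_0$. The rest is the standard argument \cite[Theorems 2.1 and 3.2]{NM}. Uniform convergence and a) give consistency. The first-order condition and the mean value theorem then give
\[
\sqrt N(\hat\vartheta_N-\vartheta_0)=-(G_0^TW_0G_0)^{-1}G_0^TW_0\sqrt N\hat f_N(\vartheta_0)+o_\Pb(1).\qedhere
\]
\end{proof}
The sampling condition in Corollary \ref{cor-gmm} is only sufficient. Where the results of \cite{BS} apply, their condition $Nh_N\to0$ is weaker.

\appendix
\section{Auxiliary results}\label{app}
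\subsection{Auxiliary results for Section \ref{sec-prelim}}
\begin{proof}[Proof of Lemma \ref{lem-tail}]
In i), truncate each $\xi_k$ at level $y$. The truncated variables are centred, and integration of the tail bound gives $\E|\xi_k|^2\ind_{\{|\xi_k|\le y\}}\le\frac2{2-\alpha}a^\alpha y^{2-\alpha}$. By Kolmogorov's inequality, the maximum exceeds $y$ with probability at most $(1+\frac2{2-\alpha})Ma^\alpha y^{-\alpha}$.

In ii) we may assume $\sup|f|=1$. A jump larger than $y$ occurs in $[0,\delta]$ with probability at most $K\delta y^{-\alpha}$. The integral against the remaining jumps is centred, with second moment at most $\frac2{2-\alpha}K\delta y^{2-\alpha}$. Chebyshev's inequality gives the claim.

If $\alpha<1$, use Markov's inequality and the truncated first absolute moments instead. These are at most $a^\alpha y^{1-\alpha}/(1-\alpha)$ and $K\delta y^{1-\alpha}/(1-\alpha)$, respectively.
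\end{proof}

\subsection{Auxiliary results for Section \ref{sec-cont}}
The next lemma is a form of the classical Gaussian criterion \cite{KS,vH}. We include a short proof.
\begin{lemma}\label{lem-gauss}
Let $Y^W(t)=\int g(t-u)G\,\dd W(u)$. The past of $Y^W$ determines the past increments of $W$ if and only if {\rm(G)} holds. The whole path of $Y^W$ determines $W$ if and only if {\rm(G$'$)} holds.
\end{lemma}
\begin{proof}
A Wiener integral which is orthogonal to a family of Wiener integrals is independent of that family. So the first property holds if and only if there is no $\phi\ne0$ in $L^2(-\infty,0)$ such that $(gG)*\phi$ vanishes on $(-\infty,0]$. If $H(z)Gv=0$ with $\re z>0$ and $v\neq0$, then the real or the imaginary part of $\ee^{zt}v$ is such a function.

Conversely, assume (G), and suppose that $(gG)*\phi$ vanishes on $(-\infty,0]$. Let $Q(z)=\det(z\,\Id-A)H(z)G$, which is a polynomial matrix. Then $Q(\DD)\phi=0$ on $(-\infty,0)$ in the sense of distributions. Multiplying by adjugates shows that $\phi$ is annihilated by every maximal minor of $Q$, and hence by the greatest common divisor of these minors. By (G), this divisor has no zeros with positive real part. So $\phi$ is an exponential polynomial whose exponents have nonpositive real parts. Being square integrable on $(-\infty,0)$, it vanishes.

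Similarly, the second property holds if and only if $H(\ii\omega)G\hat\phi(\omega)=0$ has no nonzero solution $\phi\in L^2(\R)$. Under (G$'$), the matrix $H(\ii\omega)G$ is injective for all but finitely many $\omega$, so there is none. Otherwise $HG$ annihilates a nonzero real polynomial vector, and dividing this vector by a high power of $z+1$ gives a solution.
\end{proof}

\subsection{Auxiliary results for Section \ref{sec-upper}}
\begin{proof}[Proof of Lemma \ref{lem-huber}]
The loss satisfies $|z|\le\chi(z)\le1+|z|$. Its gradient is odd and bounded by one, and
\[
(1+|z|^2)^{-3/2}\Id\le\nabla^2\chi(z)\le\Id .
\]
The criterion is thus strictly convex and coercive, so its minimizer is unique and continuous in the data. By translation we may assume $\beta=0$. Put
\[
\mathcal Q(b)=\frac1M\sum_k\chi(w_k+u_k-v_kb),\qquad R=\max_k|u_k|,\qquad\epsilon=\frac{c_2}{4c_1^2}.
\]
Let $\Omega_\lambda$ be the event that at most $\epsilon M$ of the $|w_k|$ exceed $\lambda$. Choose $\lambda_0\ge1$ with $(c_3/\lambda_0)^\alpha\le\epsilon/2$. Chebyshev's inequality for the number of exceedances gives
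\begin{equation}\label{eq-count}
\Pb(\Omega_\lambda^c)\lesssim M^{-1}\lambda^{-\alpha},\qquad\lambda\ge\lambda_0 .
\end{equation}

\emph{Large errors.} Let $\lambda\ge\lambda_0$ and work on $\Omega_\lambda\cap\{R\le\lambda\}$. When the argument moves from $0$ to $b$, a summand with $|w_k|\le\lambda$ changes by at least $|v_kb|-5\lambda$. Any other summand changes by at least $|v_kb|-2c_1|b|$. Since $M^{-1}\sum|v_kb|\ge c_2|b|/c_1$,
\[
\mathcal Q(b)-\mathcal Q(0)\ge\frac{c_2}{2c_1}|b|-5\lambda .
\]
Hence $|\hat\beta|\le c_4\lambda$, where $c_4=10c_1/c_2$. Together with \eqref{eq-count} this shows that
\[
\Pb(|\hat\beta|>y)\lesssim\bigl(M^{-1}+\wn{R}^\alpha\bigr)y^{-\alpha},\qquad y\ge c_4\lambda_0 .
\]
Symmetry has not been used, so the last assertion of the lemma follows.

\emph{Small errors.} On $\Omega_{\lambda_0}\cap\{R\le\lambda_0\}$, the minimizer lies in the ball of radius $c_4\lambda_0$. The indices with $|w_k|\le\lambda_0$ contribute at least $(c_2-\epsilon c_1^2)\Id=\frac34c_2\Id$ to the averaged Gram matrix. On that ball, $\nabla^2\mathcal Q$ is therefore bounded below by a positive constant. It follows that
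\[
|\hat\beta|\lesssim|\nabla\mathcal Q(0)|\le\Bigl|\frac1M\sum_kv_k^T\nabla\chi(w_k)\Bigr|+c_1R .
\]
By independence and symmetry, the first term has second moment at most $c_1^2/M$. The exceptional event has probability at most a multiple of $M^{-1}+\wn R^\alpha$. For $y<c_4\lambda_0$ we thus obtain $\Pb(|\hat\beta|>y)\lesssim(M^{-\alpha/2}+\wn R^\alpha)y^{-\alpha}$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AJ} Y.~A\"it-Sahalia and J.~Jacod, Fisher's information for discretely sampled L\'evy processes, \emph{Econometrica} 76 (2008), 727--761.
\bibitem{BNS} O.~E.~Barndorff-Nielsen and N.~Shephard, Non-Gaussian Ornstein--Uhlenbeck-based models and some of their uses in financial economics, \emph{J. R. Stat. Soc. Ser. B} 63 (2001), 167--241.
\bibitem{BNPR} A.~Basse-O'Connor, M.~S.~Nielsen, J.~Pedersen and V.~Rohde, Multivariate stochastic delay differential equations and CAR representations of CARMA processes, arXiv:1801.04091.
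\bibitem{BKM} F.~E.~Benth, J.~Kallsen and T.~Meyer-Brandis, A non-Gaussian Ornstein--Uhlenbeck process for electricity spot price modeling and derivatives pricing, \emph{Appl. Math. Finance} 14 (2007), 153--169.
\bibitem{Br} P.~J.~Brockwell, L\'evy-driven CARMA processes, \emph{Ann. Inst. Statist. Math.} 53 (2001), 113--124.
\bibitem{BDY} P.~J.~Brockwell, R.~A.~Davis and Y.~Yang, Estimation for nonnegative L\'evy-driven CARMA processes, \emph{J. Bus. Econ. Stat.} 29 (2011), 250--259.
\bibitem{BS} P.~J.~Brockwell and E.~Schlemm, Parametric estimation of the driving L\'evy process of multivariate CARMA processes from discrete observations, \emph{J. Multivariate Anal.} 115 (2013), 217--251; arXiv:1209.0952.
\bibitem{BJ} A.~E.~Bryson and D.~E.~Johansen, Linear filtering for time-varying systems using measurements containing colored noise, \emph{IEEE Trans. Automat. Control} 10 (1965), 4--10.
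\bibitem{Doob} J.~L.~Doob, The elementary Gaussian processes, \emph{Ann. Math. Statist.} 15 (1944), 229--282.
\bibitem{FF} V.~Ferrazzano and F.~Fuchs, Noise recovery for L\'evy-driven CARMA processes and high-frequency behaviour of approximating Riemann sums, \emph{Electron. J. Stat.} 7 (2013), 533--561.
\bibitem{GRK} S.~Godsill, M.~Riabiz and I.~Kontoyiannis, The L\'evy state space model, arXiv:1912.12524.
\bibitem{GMP} J.~Gonzalez, J.~Moriarty and J.~Palczewski, Bayesian calibration and number of jump components in electricity spot price models, arXiv:1601.02900.
\bibitem{Huber} P.~J.~Huber, Robust regression: asymptotics, conjectures and Monte Carlo, \emph{Ann. Statist.} 1 (1973), 799--821.
\bibitem{KB} R.~E.~Kalman and R.~S.~Bucy, New results in linear filtering and prediction theory, \emph{J. Basic Eng.} 83 (1961), 95--108.
\bibitem{KS} H.~Kwakernaak and R.~Sivan, The maximally achievable accuracy of linear optimal regulators and linear optimal filters, \emph{IEEE Trans. Automat. Control} 17 (1972), 79--86.
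\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.
\bibitem{MS} T.~Marquardt and R.~Stelzer, Multivariate CARMA processes, \emph{Stochastic Process. Appl.} 117 (2007), 96--120.
\bibitem{Masuda} H.~Masuda, Approximate self-weighted LAD estimation of discretely observed ergodic Ornstein--Uhlenbeck processes, \emph{Electron. J. Stat.} 4 (2010), 525--565.
\bibitem{NM} W.~K.~Newey and D.~McFadden, Large sample estimation and hypothesis testing, in \emph{Handbook of Econometrics}, Vol.~IV, North-Holland, 1994, 2111--2245.
\bibitem{Sato} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{Sauri} O.~Sauri, Invertibility of infinitely divisible continuous-time moving average processes, arXiv:1505.00196.
\bibitem{SS} E.~Schlemm and R.~Stelzer, Multivariate CARMA processes, continuous-time state space models and complete regularity of the innovations of the sampled processes, \emph{Bernoulli} 18 (2012), 46--63.
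\bibitem{TSH} H.~L.~Trentelman, A.~A.~Stoorvogel and M.~Hautus, \emph{Control Theory for Linear Systems}, Springer, 2001.
\bibitem{vH} R.~van Handel, When do nonlinear filters achieve maximal accuracy?, \emph{SIAM J. Control Optim.} 48 (2009), 3151--3168; arXiv:0901.1084.
\end{thebibliography}

\end{document}
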